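\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Douglas--Kroll--Hess expansion]{Convergence of the Douglas--Kroll--Hess expansion for heavy atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Douglas--Kroll--Hess method block-diagonalizes the Coulomb--Dirac operator and expands the result in the coupling constant $\gamma$. We prove that this expansion, in the formulation of Siedentop and Stockmeyer, converges geometrically for $\gamma<0.997$. This covers all nuclear charges $Z\leq136$, while convergence was previously known for $Z\leq62$. The block-diagonalizing transformation is holomorphic on $L^2$ in the whole disc $|\gamma|<1$. Nevertheless, convergence in the sense of forms fails for $0.9999\leq\gamma<1$. The convergence result extends to many electrons and to molecules with well separated nuclei.
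\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection*{Introduction}

The quantum chemistry of heavy elements starts from the Coulomb--Dirac operator
$$
D_\gamma:=\alpha\cdot p+m\beta-\frac{\gamma}{|x|}
\qquad\text{in}\ L^2:=L^2(\R^3;\C^4)\,,\qquad p=-i\nabla\,.
$$
Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are the Dirac matrices, and $\gamma\approx Z/137.036$ for a nucleus of charge $Z$. We take $m=1$ unless we say otherwise. For $-1<\gamma<1$ the operator is self-adjoint and invertible on $\{\psi\in H^{1/2}:D_\gamma\psi\in L^2\}$; see \cite{Nen76,Kat83}.

Electrons are described by the range of $P_\gamma:=\one_{(0,\infty)}(D_\gamma)$. The method of Douglas and Kroll \cite{DK74} and Hess \cite{Hes86} rotates this space onto the range of $P_0$, which the Foldy--Wouthuysen transformation identifies with $L^2(\R^3;\C^2)$, and expands the rotated operator in powers of $\gamma$. We use the mathematical formulation of Siedentop and Stockmeyer \cite{SS06}. If $\norm{P_\gamma-P_0}<1$, then
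$$
U_\gamma:=\big(P_0P_\gamma+(1-P_0)(1-P_\gamma)\big)\big(1-(P_\gamma-P_0)^2\big)^{-1/2}
$$
is unitary and satisfies $U_\gamma P_\gamma=P_0U_\gamma$. Therefore
$$
h_\gamma:=U_\gamma D_\gamma U_\gamma^{-1}\big|_{P_0L^2}
$$
is a positive self-adjoint operator. We write $h_\gamma[f]$ for its quadratic form. For $f\in P_0H^{1/2}$ let $h_\gamma^{(n)}[f]$ be the Taylor polynomial of degree $n$ of $\gamma\mapsto h_\gamma[f]$ at the origin. This is the Douglas--Kroll--Hess Hamiltonian of order $n$. For $n=1$ it is the Brown--Ravenhall operator and for $n=2$ the operator of Jansen and Hess \cite{JH89}.

The basic question is for which $\gamma$ the operator $U_\gamma$ exists and $h_\gamma^{(n)}$ converges to $h_\gamma$. Siedentop and Stockmeyer proved existence for $Z\leq93$ and convergence for $Z\leq51$, and Huber and Stockmeyer \cite{HS07} carried the latter result over to many electrons. Using a method of Langer and Tretter \cite{LT01}, Cuenin \cite{Cue12} improved the two bounds to $Z\leq124$ and $Z\leq62$. To our knowledge these are the best results so far. They leave convergence open for gold, mercury, lead and the actinides, which are among the elements for which the method is most needed. For numerical results at high order we refer to \cite{RW04}.

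\subsection*{Main result}

We prove existence for all subcritical couplings and convergence for $Z\leq136$. We also show that, perhaps unexpectedly, convergence of the forms breaks down before the critical coupling $\gamma=1$ is reached. Let
$$
\gamma_0:=0.997\,.
$$

\begin{theorem}[Convergence of the Douglas--Kroll--Hess expansion]\label{main}
\
\begin{enumerate}
\item For all $\gamma\in(-1,1)$ one has $\norm{P_\gamma-P_0}<1$. The operators $U_\gamma^{\pm1}$ extend to holomorphic families of bounded operators on $L^2$ in the disc $|\gamma|<1$, and their Taylor coefficients of order $n\geq1$ have norm at most $\pi/4$.
\item The operators $U_\gamma^{\pm1}$ are bounded on $H^{1/2}$, uniformly for complex $|\gamma|\leq\gamma_0$. If $0\leq\gamma<\gamma_0$, then $h_\gamma$ has form domain $P_0H^{1/2}$ and
\begin{equation}\label{eq:main}
\big|h_\gamma^{(n)}[f]-h_\gamma[f]\big|\lesssim_\gamma\Big(\frac{\gamma}{\gamma_0}\Big)^{n}\,h_\gamma[f]
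\qquad\text{for all}\ f\in P_0H^{1/2},\ n\geq1\,.
\end{equation}
\item If $0.9999\leq\gamma<1$, then $P_0H^{1/2}$ is not contained in the form domain of $h_\gamma$. In particular, no sequence of bounded forms on $P_0H^{1/2}$ converges in norm to the form of $h_\gamma$.
\end{enumerate}
\end{theorem}

The notation $X\lesssim Y$ means that $X$ is at most a constant multiple of $Y$, and a subscript indicates a parameter on which the constant may depend. If both $X\lesssim Y$ and $Y\lesssim X$, we write $X\sim Y$. Norms without a subscript are $L^2$ norms or operator norms between $L^2$ spaces.

\begin{remark}\label{rem:resolvent}
Inequality \eqref{eq:main} says that $(1-\delta_n)h_\gamma\leq h_\gamma^{(n)}\leq(1+\delta_n)h_\gamma$ with $\delta_n\lesssim_\gamma(\gamma/\gamma_0)^n$. As soon as $\delta_n<1$, the form $h_\gamma^{(n)}$ is closed and positive, and the associated operator satisfies
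$$
\big\|(h_\gamma^{(n)})^{-1}-h_\gamma^{-1}\big\|\leq\frac{\delta_n}{1-\delta_n}\norm{h_\gamma^{-1}}.
$$
Thus we have norm resolvent convergence, and every min-max value of $h_\gamma$ is approximated with relative error at most $\delta_n$. It is necessary to exclude small $n$, since $h_\gamma^{(1)}$ is unbounded from below for $\gamma>2/(\pi/2+2/\pi)\approx0.906$; see \cite{EPS96}.
\end{remark}

\begin{remark}
There are two things that we do not prove. First, we do not locate the exact threshold between $0.997$ and $0.9999$. The only integer charge in this window is $Z=137$. Second, computer codes often build the transformation as a product of unitaries, one for each order. This changes the higher terms of the series by a block-diagonal formal conjugation. Our theorem concerns the transformation $U_\gamma$ of \cite{SS06} and makes no claim about these variants.
\end{remark}

\subsection*{Ingredients in the proof}

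The main point in part (2) is an equivalence of Sobolev norms, namely $\|U_\gamma^{-1}f\|_{H^{1/2}}\sim\|f\|_{H^{1/2}}$ for complex $\gamma$. Our proof is similar in structure to the argument with which Frank, Merz and Siedentop \cite{FMS21}, extending \cite{KMVZZ18}, compared powers of a Hardy operator with powers of $|p|$. They express the difference of the two powers through the difference of the semigroups. A \emph{reverse Hardy inequality} bounds this difference by a term with a Hardy weight, and a \emph{generalized Hardy inequality} for the perturbed operator controls that term. Their pointwise heat kernel bounds are not available for a system with complex coupling. Our analogues of both inequalities use weighted $L^2$ norms in space and time.

Let $m\geq0$ and $J_0:=\sgn D_0$. The role of the free heat kernel is played by
$$
G(\tau):=\tfrac12(\sgn\tau+J_0)\,e^{-|\tau||D_0|}\,,\qquad\tau\in\R\,,
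$$
which is the fundamental solution of $\partial_\tau+D_0$. For $f\in L^2$ and $F\in\mathcal H:=L^2(\R;L^2)$ we set
\begin{gather*}
(Af)(\tau):=|x|^{-\frac12}G(\tau)f\,,\qquad
BF:=\int_\R G(-\tau)|x|^{-\frac12}F(\tau)\,d\tau\,,\\
(KF)(\tau):=|x|^{-\frac12}\int_\R G(\tau-\tau')|x|^{-\frac12}F(\tau')\,d\tau'\,,\qquad
(\Sigma F)(\tau):=(\sgn\tau)F(\tau)\,.
\end{gather*}
The integrals are first defined for smooth $F$ with compact support in $\{\tau\neq0,\,x\neq0\}$. When the mass matters, we indicate it by a superscript $[m]$.

\begin{lemma}[Complex coupling]\label{complex}
One has $\norm A^2\leq\pi/4$, $\norm B^2\leq\pi/4$ and $\norm K\leq1$. The holomorphic family
\begin{equation}\label{eq:defJ}
J_\gamma:=J_0+2\gamma B(1-\gamma K)^{-1}A\,,\qquad|\gamma|<1\,,
\end{equation}
coincides with $\sgn D_\gamma$ for real $\gamma$. Locally uniformly in $|\gamma|<1$,
\begin{equation}\label{eq:mass}
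\big\||p|^{1/2}\big(J_\gamma^{[m]}-J_\gamma^{[0]}\big)\big\|\lesssim m^{1/2}\,.
\end{equation}
\end{lemma}

The obstacle to continuing $U_\gamma$ is the inverse square root in its definition. We will express it through the inverses of
$$
J_{\gamma,t}:=(1-t)J_0+tJ_\gamma\,,\qquad0\leq t\leq1\,.
$$
To describe them, let
$$
K_t:=tK+(1-t)\Sigma K\Sigma
\qquad\text{and}\qquad
\Psi_{\gamma,t}f:=|x|^{1/2}(1-\gamma K_t)^{-1}Af\,.
$$
Note that $\norm{K_t}\leq1$ by convexity. For real $\gamma$ and $\tau>0$ one has $(\Psi_{\gamma,1}f)(\tau)=e^{-\tau D_\gamma}P_\gamma f$, so $\Psi_{\gamma,t}$ is a variant of the perturbed semigroup. Our Hardy weight is $(\rho|x|)^{-1/2}$, where
$$
\rho:=(\tau^2+|x|^2)^{1/2}\,.
$$

\begin{proposition}[Reverse Hardy inequality for differences]\label{reverse}
Let $m\geq0$, $|\gamma|<1$ and $t\in[0,1]$. Then $J_{\gamma,t}$ is invertible on $L^2$ and
\begin{equation}\label{eq:inverse}
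J_{\gamma,t}^{-1}-J_0=2t\gamma B(1-\gamma K_t)^{-1}A\,.
\end{equation}
If $m=0$, then
\begin{equation}\label{eq:reverse}
\big\||p|^{1/2}\big(J_{\gamma,t}^{-1}-J_0\big)f\big\|\leq2\,\big\|(\rho|x|)^{-1/2}\,\Psi_{\gamma,t}f\big\|
\qquad\text{for all}\ f\in L^2\,.
\end{equation}
\end{proposition}

In particular, $J_\gamma^{-1}=J_\gamma$, as one sees by taking $t=1$.

\begin{proposition}[Generalized Hardy inequality]\label{hardy}
Let $m=0$. Then, uniformly for complex $|\gamma|\leq\gamma_0$ and $t\in[0,1]$,
$$
\big\|(\rho|x|)^{-1/2}\,\Psi_{\gamma,t}f\big\|\lesssim\big\||p|^{1/2}f\big\|
\qquad\text{for all}\ f\in H^{1/2}\,.
$$
\end{proposition}

The first two parts of the theorem follow quickly from these three statements.

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
(1) Let $\gamma\in(-1,1)$ and consider the unitary operator $Y:=J_0J_\gamma$. Then
\begin{gather*}
1-t+tY=J_0J_{\gamma,t}\,,\qquad
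P_0P_\gamma+(1-P_0)(1-P_\gamma)=\tfrac12(1+Y)\,,\\
1-(P_\gamma-P_0)^2=J_{\gamma,1/2}^2=\tfrac14|1+Y|^2\,.
\end{gather*}
The last operator is invertible by Proposition \ref{reverse}. Hence $\norm{P_\gamma-P_0}<1$, and $U_\gamma=(1+Y)|1+Y|^{-1}$ is the principal square root of $Y$. Since
$$
z^{-1/2}=\frac1\pi\int_0^1\frac{1}{1-t+tz}\,\frac{dt}{\sqrt{t(1-t)}}\qquad\text{for}\ z\in\C\setminus(-\infty,0]\,,
$$
we obtain $U_\gamma^{-1}=Q_\gamma J_0$ and, taking adjoints, $U_\gamma=J_0Q_\gamma$. Here, by \eqref{eq:inverse},
\begin{equation}\label{eq:Q}
Q_\gamma:=\frac1\pi\int_0^1J_{\gamma,t}^{-1}\,\frac{dt}{\sqrt{t(1-t)}}
=J_0+\sum_{n\geq1}\gamma^n\,\frac2\pi\int_0^1\sqrt{\frac t{1-t}}\;BK_t^{n-1}A\,dt\,.
\end{equation}
The coefficient of $\gamma^n$ has norm at most $\norm A\norm B\leq\pi/4$. This proves (1), and the argument applies for every $m\geq0$.

(2) Let $|\gamma|\leq\gamma_0$ and $f\in H^{1/2}$. For $m=0$, Propositions \ref{reverse} and \ref{hardy} give
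$$
\big\||p|^{1/2}J_{\gamma,t}^{-1}f\big\|\leq\big\||p|^{1/2}f\big\|+2\,\big\|(\rho|x|)^{-1/2}\,\Psi_{\gamma,t}f\big\|\lesssim\big\||p|^{1/2}f\big\|\,.
$$
For $m=1$ put $g:=(J_{\gamma,t}^{[1]})^{-1}f$. Then $\norm g\lesssim\norm f$ and
$$
J_{\gamma,t}^{[0]}\,g=f-\big(J_{\gamma,t}^{[1]}-J_{\gamma,t}^{[0]}\big)g\,.
$$
By \eqref{eq:mass} the right side is bounded in $H^{1/2}$ by a multiple of $\|f\|_{H^{1/2}}$. By the massless case, so is $g$. Thus $J_{\gamma,t}^{-1}$ is uniformly bounded on $H^{1/2}$, and by \eqref{eq:Q} the same is true of $U_\gamma^{\pm1}$.

Let $f\in P_0H^{1/2}$. The function $\gamma\mapsto U_\gamma^{-1}f$ is holomorphic in $L^2$ and bounded in $H^{1/2}$, hence holomorphic in $H^{1/2}$ for $|\gamma|<\gamma_0$. Since $D_\gamma:H^{1/2}\to H^{-1/2}$ is bounded, the function
\begin{equation}\label{eq:form}
\gamma\mapsto\big\langle U_{\bar\gamma}^{-1}f,D_\gamma U_\gamma^{-1}f\big\rangle
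\end{equation}
is holomorphic in this disc and bounded by a multiple of $\|f\|_{H^{1/2}}^2$. By Cauchy's estimates, its $n$-th Taylor coefficient is bounded by a multiple of $\gamma_0^{-n}\|f\|_{H^{1/2}}^2$.

Now let $0\leq\gamma<\gamma_0$. By \eqref{eq:resolvent} below, $D_\gamma^{-1}$ is bounded from $H^{-1/2}$ to $H^{1/2}$. We have just seen that $J_\gamma=J_{\gamma,1}^{-1}$ is bounded on $H^{1/2}$. Therefore $|D_\gamma|^{-1}=J_\gamma D_\gamma^{-1}\lesssim|D_0|^{-1}$. On the other hand, $\norm{D_\gamma\psi}\lesssim\norm{D_0\psi}$ on $H^1$ by Hardy's inequality, and so $|D_\gamma|\lesssim|D_0|$ by operator monotonicity of the square root. It follows that $h_\gamma$ has form domain $U_\gamma P_\gamma H^{1/2}=P_0H^{1/2}$, that $h_\gamma[f]$ is given by \eqref{eq:form}, and that $h_\gamma[f]\sim\|f\|_{H^{1/2}}^2$. Summing the tail of the Taylor series gives \eqref{eq:main}.
\end{proof}

Lemma \ref{complex} and Proposition \ref{reverse} are proved in Section \ref{sec:difference}. They rest on a sharp resolvent bound of Kato \cite{Kat83} and on a formula for the commutator of $K$ with $\Sigma$. The algebra behind \eqref{eq:inverse} is that of inverting a transfer function in systems theory; see, for instance, \cite{BGK79}. What matters here is that the resulting operator $K_t$ is again a contraction.

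Proposition \ref{hardy} is proved in Section \ref{sec:hardy}. We regard it as a regularity statement for a transmission problem in $\R^4$ near the origin, and use the Mellin transform as in Kondrat'ev's theory of conical points \cite{Kon67}. This leads to a one-dimensional Dirac operator with a complex potential. The same operator yields part (3) of the theorem in Section \ref{sec:failure}.

\subsection*{Applications}

An atom with $N$ electrons is described in the Furry picture by the quadratic form of
$$
\sum_{j=1}^N(D_\gamma)_j+\frac\gamma Z\sum_{i<j}\frac1{|x_i-x_j|}
\qquad\text{on}\quad\bigwedge\nolimits^{\!N}P_\gamma L^2\,.
$$
Let $H_\gamma$ be this form conjugated by $U_\gamma^{\otimes N}$, and let $H_\gamma^{(n)}$ be its Taylor polynomial of degree $n$ in $\gamma$, with $Z$ fixed. The following extends the result of \cite{HS07} to the whole periodic table.

\begin{corollary}\label{many}
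Let $N\geq1$, $Z>0$ and $0\leq\gamma<\gamma_0$. Then
$$
\big|H_\gamma^{(n)}[\psi]-H_\gamma[\psi]\big|\lesssim_{\gamma,N,Z}(\gamma/\gamma_0)^n\,H_\gamma[\psi]
$$
for all $\psi\in\bigwedge^NP_0L^2$ that belong to $H^{1/2}(\R^{3N})$. In particular, $H_\gamma^{(n)}\to H_\gamma$ in the norm resolvent sense.
\end{corollary}

\begin{proof}
For $|\gamma|<\gamma_0$ the operators $U_\gamma^{\pm1}$ are holomorphic and uniformly bounded both on $L^2$ and on $H^{1/2}$. Hence their tensor powers are holomorphic and uniformly bounded on $H^{1/2}(\R^{3N})$. The repulsion is a bounded form on this space by \eqref{eq:classical} below, and it is non-negative for $\gamma\geq0$. Thus $H_\gamma[\psi]\sim\|\psi\|_{H^{1/2}}^2$ for $0\leq\gamma<\gamma_0$. We conclude by Cauchy's estimates and the argument in Remark \ref{rem:resolvent}.
\end{proof}

Screened potentials, extended nuclei and molecules are treated in Section \ref{sec:general}.

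\section{Difference of spectral projections}\label{sec:difference}

In this section we prove Lemma \ref{complex} and Proposition \ref{reverse}. We will use the inequalities of Kato and Hardy in $\R^3$ (see \cite{Kat66}),
\begin{equation}\label{eq:classical}
|x|^{-1}\leq\tfrac\pi2|p|\,,\qquad|x|^{-2}\leq4|p|^2\,,
\end{equation}
and the following consequences of the spectral theorem,
\begin{equation}\label{eq:square}
\int_\R\big\||D_0|^{1/2}G(\tau)f\big\|^2d\tau=\tfrac12\norm f^2,\qquad
\int_\R|\tau|\,\big\||D_0|G(\tau)f\big\|^2d\tau=\tfrac14\norm f^2.
\end{equation}

We recall the partial wave decomposition \cite[Section 4.6]{Tha92}. The space $L^2$ is an orthogonal sum of copies of $L^2(\R_+,dr;\C^2)$, $r=|x|$, on each of which $D_0$ acts as
\begin{equation}\label{eq:radial}
d=-i\sigma_2\partial_r+\frac kr\sigma_1+m\sigma_3
\end{equation}
with a non-zero integer $k$ and the Pauli matrices $\sigma_j$.

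For $\eta\in\R$, with $\eta\neq0$ if $m=0$, let $R_0(\eta):=(D_0+i\eta)^{-1}$. Kato's bound \cite{Kat83} states that
\begin{equation}\label{eq:kato}
K(\eta):=|x|^{-1/2}R_0(\eta)|x|^{-1/2}\qquad\text{satisfies}\qquad\norm{K(\eta)}\leq1\,.
\end{equation}
We include the short proof. Since $\sigma_1$ anticommutes with $\sigma_2$ and $\sigma_3$, each partial wave $\psi$ of a function in $H^1$ satisfies $\re\langle\sigma_1\psi,(d+i\eta)\psi\rangle=k\|r^{-1/2}\psi\|^2$. Hence $\|r^{-1/2}\psi\|\leq\|r^{1/2}(d+i\eta)\psi\|$. Applying this to $R_0(\eta)|x|^{-1/2}\varphi$ with $\varphi\in C_c^\infty(\R^3\setminus\{0\})$ gives \eqref{eq:kato}.

It follows, as in \cite{Nen76,Kat83}, that $D_\gamma+i\eta:H^{1/2}\to H^{-1/2}$ is bijective for complex $|\gamma|<1$, with inverse
\begin{equation}\label{eq:resolvent}
R_\gamma(\eta)=R_0(\eta)+\gamma R_0(\eta)|x|^{-1/2}\big(1-\gamma K(\eta)\big)^{-1}|x|^{-1/2}R_0(\eta)\,.
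\end{equation}
By \eqref{eq:classical}, we have $\||x|^{-1/2}R_0(\eta)\|\lesssim|\eta|^{-1/2}$ and $\||p|^{1/2}R_0(\eta)|x|^{-1/2}\|\lesssim1$. Therefore
\begin{equation}\label{eq:resbounds}
\norm{R_\gamma(\eta)}\lesssim|\eta|^{-1}\,,\qquad\big\||p|^{1/2}R_\gamma(\eta)\big\|\lesssim|\eta|^{-1/2}\,,
\end{equation}
uniformly in $m\geq0$ and locally uniformly in $|\gamma|<1$.

\begin{proof}[Proof of Lemma \ref{complex}]
The bound on $A$ follows from \eqref{eq:classical} and \eqref{eq:square}. So does that on $B$, because $(B^*f)(\tau)=(Af)(-\tau)$. Since $\int_\R G(\tau)e^{-i\eta\tau}d\tau=R_0(\eta)$, the Fourier transform in $\tau$ turns $K$ into multiplication by $K(\eta)$. Thus $\norm K\leq1$.

By Plancherel's theorem and \eqref{eq:resolvent}, $J_\gamma-J_0=\pi^{-1}\int_\R(R_\gamma(\eta)-R_0(\eta))\,d\eta$ in the weak sense. Hence
\begin{equation}\label{eq:sign}
J_\gamma=\lim_{n\to\infty}\frac1\pi\int_{1/n<|\eta|<n}R_\gamma(\eta)\,d\eta\qquad\text{weakly}.
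\end{equation}
For real $\gamma$ the right side equals $\sgn D_\gamma$ by the spectral theorem.

Finally, $R_\gamma^{[m]}(\eta)-R_\gamma^{[0]}(\eta)=-mR_\gamma^{[m]}(\eta)\beta R_\gamma^{[0]}(\eta)$. Applying \eqref{eq:resbounds} to either side of this identity gives
$$
\big\||p|^{1/2}\big(R_\gamma^{[m]}(\eta)-R_\gamma^{[0]}(\eta)\big)\big\|\lesssim\min\big\{|\eta|^{-1/2},\,m|\eta|^{-3/2}\big\}\,.
$$
Integration in $\eta$ yields \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reverse}]
We have $G(\tau)=e^{-\tau|D_0|}P_0$ for $\tau>0$ and $G(\tau)=-e^{\tau|D_0|}(1-P_0)$ for $\tau<0$. Checking the possible signs of $\tau$ and $\tau'$, we find
$$
G(\tau)J_0=(\sgn\tau)\,G(\tau)\,,\qquad
2\,G(\tau)G(-\tau')=(\sgn\tau-\sgn\tau')\,G(\tau-\tau')\,.
$$
Consequently,
\begin{equation}\label{eq:relations}
AJ_0=\Sigma A\,,\qquad J_0B=-B\Sigma\,,\qquad2AB=\Sigma K-K\Sigma\,.
\end{equation}
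Let $M:=(1-\gamma K)^{-1}$ and $M_t:=(1-\gamma K_t)^{-1}$, so that $J_{\gamma,t}=J_0+2t\gamma BMA$. By \eqref{eq:relations},
\begin{align*}
J_{\gamma,t}\,(J_0+2t\gamma BM_tA)-1
&=2t\gamma B\big(M\Sigma-\Sigma M_t+t\gamma M(\Sigma K-K\Sigma)M_t\big)A\\
&=2t\gamma^2BM\big(K\Sigma-\Sigma K_t+t(\Sigma K-K\Sigma)\big)M_tA\,.
\end{align*}
This vanishes, since $\Sigma K_t=t\Sigma K+(1-t)K\Sigma$. For the product in the opposite order, the middle factor is $K_t\Sigma-\Sigma K+t(\Sigma K-K\Sigma)$, which vanishes as well. This proves \eqref{eq:inverse}.

Let $m=0$ and $g\in H^{1/2}$. From $\rho/|x|\leq1+|\tau|/|x|$, \eqref{eq:classical} and \eqref{eq:square} we obtain
\begin{align*}
\big\|\rho^{1/2}B^*|p|^{1/2}g\big\|^2
&\leq\int_\R\Big(\big\||p|^{1/2}G(\tau)g\big\|^2+\frac\pi2|\tau|\,\big\||p|G(\tau)g\big\|^2\Big)d\tau\\
&=\Big(\frac12+\frac\pi8\Big)\norm g^2\leq\norm g^2.
\end{align*}
By duality, $\||p|^{1/2}BF\|\leq\|\rho^{-1/2}F\|$ for $F\in\mathcal H$. Together with \eqref{eq:inverse} this gives \eqref{eq:reverse}.
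\end{proof}

\section{The generalized Hardy inequality}\label{sec:hardy}

This section is devoted to Proposition \ref{hardy}. We begin with the one-dimensional estimate to which it will be reduced. For $y\in\R$ define $\theta\in(0,\pi)$ by $y=\ln\tan(\theta/2)$ and set
$$
S:=\sin\theta=\frac1{\cosh y}\,,\qquad C:=\cos\theta=-\tanh y\,.
$$
A prime denotes the derivative in $y$, so $\theta'=S$, $S'=SC$ and $C'=-S^2$.

Let $\Pi(y)$ be an orthogonal projection in $\C^2$ which is constant on each of the half-lines $\pm y>0$. On $H^1(\R;\C^2\otimes\C^2)$ we consider
\begin{equation}\label{eq:T}
T(\zeta):=-i\sigma_3\partial_y+k\sigma_1+c\,,\qquad c:=\zeta S-\gamma C\,\Pi\,,
\end{equation}
where the Pauli matrices act on the first factor and $\Pi$ on the second. Although $\Pi$ may jump, the function $c$ is Lipschitz, because $C(0)=0$.

\begin{lemma}[One-dimensional estimate]\label{ode}
Let $k\geq1$, $|\gamma|\leq\gamma_0$ and $0\leq\re\zeta\leq\frac12$. Then $T(\zeta)$ is invertible, and $\norm{T(\zeta)^{-1}}$ is bounded by an absolute constant.
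\end{lemma}

\begin{proof}
For $\zeta=\gamma=0$ the operator is self-adjoint with square $-\partial_y^2+k^2$, hence invertible. By the method of continuity it suffices to prove that $\norm\Phi\lesssim\norm{T(\zeta)\Phi}$ uniformly.

The map $\Phi\mapsto\sigma_1\Phi(-\,\cdot)$ replaces $\gamma$ by $-\gamma$ and reflects $\Pi$. We may therefore assume that $a:=\re\gamma\geq0$. We choose a sign $e\in\{\pm1\}$ with $e\im\zeta\leq0$ and abbreviate
$$
s:=\re\zeta\,,\qquad X:=e\im\zeta\leq0\,,\qquad b:=e\im\gamma\,.
$$
Write $c=c_1+ic_2$ with commuting Hermitian matrices $c_1,c_2$. For $u\in H^1(\R;\C^2)$ let
$$
q[u]:=\norm{u'}^2+\big\langle u,\big(k^2-c_1^2+c_2^2+e\,c_2'\big)u\big\rangle\,.
$$

\emph{Step 1. We show that $q[u]\geq\epsilon\norm u^2$ with $\epsilon=10^{-5}$.}
We may take $k=1$. On each half-line the potential in $q$ equals $W_0(1-\Pi)+W_1\Pi$, where
\begin{align*}
W_0&=1-s^2S^2+X^2S^2+XSC\,,\\
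W_1&=1-(sS-aC)^2+(XS-bC)^2+XSC+bS^2\,.
\end{align*}
We will find one number $\nu\in\R$ such that, for $j=0,1$ and both signs,
\begin{equation}\label{eq:half}
\int_{\pm y>0}\big(|u'|^2+W_j|u|^2\big)dy\geq\epsilon\int_{\pm y>0}|u|^2dy\pm\nu|u(0)|^2\,.
\end{equation}
The claim follows by applying this to $(1-\Pi)u$ and $\Pi u$ on each half-line and adding, since the boundary terms cancel. Our tool is the inequality
\begin{equation}\label{eq:riccati}
\int_{\pm y>0}|u'|^2dy\geq\int_{\pm y>0}(w'-w^2)|u|^2dy\pm w(0)|u(0)|^2
\end{equation}
for real, bounded, Lipschitz $w$, which is obtained by expanding $|u'+wu|^2\geq0$.

We first treat $j=0$. We have
$$
W_0=1-s^2S^2-\tfrac14C^2+\big(XS+\tfrac12C\big)^2\geq\tfrac34\,.
$$
On $y<0$ we take $w=-0.865$. Since $0.865^2<0.749$, this gives \eqref{eq:half} for every $\nu\geq-0.865$. On $y>0$ we take $w=-XS$. Then $W_0+w'-w^2=1-s^2S^2\geq\frac34$, which gives \eqref{eq:half} for every $\nu\leq|X|$. Thus both inequalities for $j=0$ hold if
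\begin{equation}\label{eq:nu}
-0.865\leq\nu\leq|X|\,.
\end{equation}

For $j=1$ we take $w=\nu S-\mu C$ on both half-lines. (This is the usual ansatz for the hyperbolic Scarf potential.) Using $1=S^2+C^2$ we find
$$
W_1+w'-w^2=\lambda_1C^2+\lambda_2SC+\lambda_3S^2
$$
with
\begin{align*}
\lambda_1&=1-a^2+b^2-\mu^2\,,\\
\lambda_2&=2as+X(1-2b)+\nu(1+2\mu)\,,\\
\lambda_3&=1-s^2+X^2+b+\mu-\nu^2\,.
\end{align*}
We need to make this expression at least $\epsilon$, with $\nu$ satisfying \eqref{eq:nu}.

\emph{Case $b\leq\frac12$.} We choose
$$
\mu:=\max\Big\{|b|,\frac1{13}\Big\}\,,\qquad\nu:=\frac{|X|(1-2b)-2as}{1+2\mu}\,,
$$
so that $\lambda_2=0$. Since $0\leq1-2b\leq1+2\mu$ and $0\leq2as\leq\gamma_0$, we have $-\frac{13}{15}\gamma_0\leq\nu\leq|X|$. This implies \eqref{eq:nu}. Moreover,
$$
\lambda_1\geq1-\gamma_0^2-\tfrac1{169}>\epsilon\,,\qquad
\lambda_3\geq\tfrac34+X^2-\nu^2\geq\tfrac34-0.865^2>\epsilon\,.
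$$

\emph{Case $b>\frac12$.} We choose $\mu=\nu=0$. From $a^2+b^2\leq1$ we get $\lambda_1\geq2b^2\geq\frac12$ and $|\lambda_2|\leq\frac{\sqrt3}2+|X|$. Also $\lambda_3\geq\frac54+X^2$. Since
$$
|\lambda_2SC|\leq S^2+\tfrac3{16}C^2+X^2S^2+\tfrac14C^2\,,
$$
the expression is at least $\frac1{16}$. This completes Step 1.

\medskip

\emph{Step 2. We deduce the a priori estimate.}
Pointwise, $c_1^2\leq\frac54$ and $|c_2'|\leq|c_2|+2$. Hence
$$
q[u]\geq\norm{u'}^2+k^2\norm u^2+\tfrac12\norm{cu}^2-5\norm u^2\,.
$$
Combining this with Step 1, we obtain
\begin{equation}\label{eq:coercive}
\norm{u'}^2+k^2\norm u^2+\norm{cu}^2\lesssim q[u]\,.
\end{equation}

Let $u$ and $v$ be the components of $\Phi$ in the eigenspaces $\sigma_3=e$ and $\sigma_3=-e$, and let $f$ and $g$ be those of $T(\zeta)\Phi$. With $\mathsf p:=-ie\,\partial_y$,
$$
(\mathsf p+c)u+kv=f\,,\qquad-(\mathsf p-c)v+ku=g\,.
$$
Eliminating $v$ gives, in $H^{-1}(\R)$,
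$$
\big(\mathsf p^2+k^2-c^2-ie\,c'\big)u=kg+(\mathsf p-c)f\,.
$$
We pair this with $u$ and take real parts. Since $c$ is normal, the result is
$$
q[u]\leq k\norm u\norm g+\big(\norm{u'}+\norm{cu}\big)\norm f\,.
$$
By \eqref{eq:coercive}, $\norm{u'}+k\norm u+\norm{cu}\lesssim\norm f+\norm g$. The first equation of the system then gives the same bound for $k\norm v$.
\end{proof}

Next we explain how the operator \eqref{eq:T} arises. For $m=0$, a constant unitary change of basis in $\C^2$ brings \eqref{eq:radial} into the form
$$
d=-i\sigma_3\partial_r+\frac kr\sigma_1\qquad\text{with}\ k\geq1\,.
$$
In the half-plane $r>0$ we introduce the coordinates $(\lambda,y)\in\R^2$ by
$$
\tau=\rho\cos\theta\,,\qquad r=\rho\sin\theta\,,\qquad\rho=e^\lambda\,.
$$
Then $\partial_\tau-i\sigma_3\partial_r=\rho^{-1}e^{-i\theta\sigma_3}(\partial_\lambda-i\sigma_3\partial_\theta)$. If $\Psi=\rho^{-1/2}e^{i\theta\sigma_3/2}\Phi$, it follows that
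\begin{equation}\label{eq:polar}
r\Big(\partial_\tau+d-\frac{\gamma\Pi}r\Big)\Psi
=\rho^{-1/2}e^{-i\theta\sigma_3/2}\Big(S\partial_\lambda-i\sigma_3\partial_y+k\sigma_1-\gamma\Pi e^{i\theta\sigma_3}\Big)\Phi
\end{equation}
and
\begin{equation}\label{eq:measure}
r^{-1}|\Psi|^2\,d\tau\,dr=|\Phi|^2\,d\lambda\,dy\,.
\end{equation}
The matrix $\Gamma:=\exp(\gamma(\theta-\frac\pi2)\Pi)$ equals $1$ at $y=0$. It is therefore Lipschitz in $y$, with $\Gamma'=\gamma S\Pi\Gamma$, and $|\Gamma^{\pm1}|\leq e^{\pi/2}$. Since $e^{i\theta\sigma_3}=C+i\sigma_3S$, we have
\begin{equation}\label{eq:gauge}
\zeta S-i\sigma_3\partial_y+k\sigma_1-\gamma\Pi e^{i\theta\sigma_3}=\Gamma^{-1}T(\zeta)\Gamma\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{hardy}]
Let $F:=Af$ and $F_1:=(1-\gamma K_t)^{-1}F$. By $\rho\geq|x|$, \eqref{eq:classical} and \eqref{eq:square},
$$
\big\|\rho^{-1/2}F\big\|^2\leq4\int_\R\big\||p|G(\tau)f\big\|^2d\tau=2\,\big\||p|^{1/2}f\big\|^2\,.
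$$
It remains to show that $\|\rho^{-1/2}F_1\|\lesssim\|\rho^{-1/2}F\|$.

We turn the equation for $F_1$ into a differential equation by doubling the number of components. Let $E:\mathcal H\to\mathcal H\otimes\C^2$ be multiplication by the unit vector $(\sqrt t,\sqrt{1-t}\,\sgn\tau)$. Then
$$
K_t=E^*(K\otimes1)E\,,
$$
and $\Pi:=EE^*$ is multiplication by an orthogonal projection in $\C^2$ that depends only on $\sgn\tau=-\sgn y$. Define $\Psi:=|x|^{1/2}(K\otimes1)EF_1$. Then $|x|^{-1/2}\Psi$ is square integrable and
\begin{equation}\label{eq:F1}
F_1=F+\gamma|x|^{-1/2}E^*\Psi\,.
\end{equation}
Since $G$ is a fundamental solution, $(\partial_\tau+D_0)\Psi=|x|^{-1/2}EF_1$ in the sense of distributions on $\{x\neq0\}$. By \eqref{eq:F1} this reads
$$
|x|\Big(\partial_\tau+D_0-\frac{\gamma\Pi}{|x|}\Big)\Psi=|x|^{1/2}EF\,.
$$

We pass to a single partial wave and write
$$
\Psi=\rho^{-1/2}e^{i\theta\sigma_3/2}\Phi\,,\qquad r^{1/2}EF=\rho^{-1/2}e^{-i\theta\sigma_3/2}\,\Xi\,.
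$$
By \eqref{eq:measure}, the functions $\Phi$, $\Xi$ and $e^{-\lambda/2}\Xi$ belong to $L^2(\R^2)$. Let $\widehat\Xi(\zeta):=\int_\R e^{-\zeta\lambda}\,\Xi(\lambda,\cdot)\,d\lambda$, and similarly for $\Phi$. By \eqref{eq:polar}, for almost every $\xi\in\R$ the function $\widehat\Phi(i\xi)$ solves an ordinary differential equation with bounded coefficients and right side $\widehat\Xi(i\xi)$. In particular, it belongs to $H^1(\R)$. By \eqref{eq:gauge} and Lemma \ref{ode},
$$
\widehat\Phi(i\xi)=\Gamma^{-1}T(i\xi)^{-1}\Gamma\,\widehat\Xi(i\xi)\,.
$$
Now $\widehat\Xi$ belongs to the $L^2(\R)$-valued Hardy space of the strip $0<\re\zeta<\frac12$. By Lemma \ref{ode}, $\Gamma^{-1}T(\zeta)^{-1}\Gamma$ is holomorphic and bounded on the closed strip. So the product belongs to the same Hardy space, and the Paley--Wiener theorem gives
$$
\big\|e^{-\lambda/2}\Phi\big\|\lesssim\big\|e^{-\lambda/2}\,\Xi\big\|
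$$
with an absolute constant. We return to the original variables and sum over the partial waves. This yields $\|(\rho|x|)^{-1/2}\Psi\|\lesssim\|\rho^{-1/2}F\|$. In view of \eqref{eq:F1}, the proof is complete.
\end{proof}

\section{Failure near the critical coupling}\label{sec:failure}

We now prove part (3) of Theorem \ref{main}. The idea is that for $m=0$ the operator $P_0P_\gamma P_0$ is a Mellin multiplier. When $\gamma$ is close to $1$, the continuation of its symbol changes sign inside the strip, and so it has no holomorphic square root there.

We use the operator \eqref{eq:T} with $k=1$, $\Pi=1$ and $\gamma\in(-1,1)$, acting on $\C^2$-valued functions. As $y\to\pm\infty$, the system $T(\zeta)\Phi=0$ converges exponentially fast to a system with constant coefficients and characteristic exponents $\pm\sqrt{1-\gamma^2}$. On each half-line it therefore has a one-dimensional space of square integrable solutions. This space is spanned by a Jost solution, which is entire in $\zeta$.

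Let $\ell_\pm(\zeta,\gamma)\subset\C^2$ be the line of values at $y=0$ of the solutions that are square integrable on $\mp y>0$. The reflection used in the proof of Lemma \ref{ode} shows that
\begin{equation}\label{eq:reflect}
\ell_-(\zeta,\gamma)=\sigma_1\ell_+(\zeta,-\gamma)\,.
\end{equation}
When the two lines are distinct, let $\pi_\gamma(\zeta)$ be the projection onto $\ell_+$ along $\ell_-$, and set
$$
n_\gamma(\zeta):=\tr\big(\pi_0(\zeta)\pi_\gamma(\zeta)\big)\,.
$$
For $f\in L^2(\R_+;\C^2)$ we use the Mellin transform
$$
f^\sharp(\xi):=e^{-i\pi\sigma_3/4}\int_0^\infty r^{-1/2-i\xi}f(r)\,dr\,.
$$

\begin{lemma}[Symbol of the projection]\label{symbol}
Let $m=0$ and $\gamma\in(-1,1)$. Then $n_\gamma$ is meromorphic in $\C$, and on a partial wave subspace with $k=1$,
$$
(P_0P_\gamma P_0f)^\sharp(\xi)=n_\g(i\xi)\,(P_0f)^\sharp(\xi)\,,
$$
where $n_\g$ stands for $n_\gamma$.
\end{lemma}

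\begin{proof}
Let $F_1:=(1-\gamma K)^{-1}Af$ and $\Psi:=r^{1/2}F_1$. Then
$$
\Psi(\tau)=G(\tau)f+\gamma B\big[F_1(\,\cdot+\tau)\big]\,.
$$
The last term is continuous in $\tau$ with values in $L^2$. By \eqref{eq:defJ}, $\Psi(0+)=P_\gamma f$ and $\Psi(0-)=-(1-P_\gamma)f$. Hence, in the sense of distributions on the half-plane,
$$
\Big(\partial_\tau+d-\frac\gamma r\Big)(\one_{\tau>0}\Psi)=\delta(\tau)\,P_\gamma f\,.
$$
We transform this by \eqref{eq:polar}, using $r\delta(\tau)=\delta(y)$, and take the Fourier transform in $\lambda$. For almost every $\xi$, we find that $\Gamma\widehat\Phi(i\xi)$ is a square integrable solution of the homogeneous system for $T(i\xi)$ on $y<0$. Its boundary value is $(P_\gamma f)^\sharp(\xi)$. Thus $(P_\gamma f)^\sharp(\xi)\in\ell_+(i\xi,\gamma)$. In the same way, $((1-P_\gamma)f)^\sharp(\xi)\in\ell_-(i\xi,\gamma)$.

These two vectors add up to $f^\sharp(\xi)$, and $f$ is arbitrary. So the lines are distinct for almost every $\xi$, the function $\pi_\gamma$ is meromorphic, and $P_\gamma$ acts as multiplication by $\pi_\gamma(i\xi)$. Finally, $\pi_0\pi_\gamma\pi_0=n_\gamma\pi_0$, because $\pi_0$ has rank one.
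\end{proof}

\begin{lemma}[Change of sign]\label{negative}
The function $n_\gamma$ is real on the real axis. If $0.9999\leq\gamma<1$, then it is regular at $\zeta=\frac12$ and $n_\gamma(\frac12)<0$.
\end{lemma}

\begin{proof}
For real $\zeta$ the function $c$ is real, and the system reads $u'=-i(cu+v)$, $v'=i(cv+u)$. It conserves $|u|^2-|v|^2$. For the solution that decays as $y\to-\infty$ we can therefore write $v/u=e^{i(\chi+\theta)}$ with a real function $\chi$. This function satisfies
\begin{equation}\label{eq:chi}
\frac{d\chi}{d\theta}=2\zeta-1+2\cot\theta\,(\cos\chi-\gamma)-2\sin\chi\,,\qquad\chi(0+)=\arccos\gamma\,.
\end{equation}
Let $\phi_\gamma:=\chi(\pi/2)$. By \eqref{eq:reflect}, the lines $\ell_\pm$ are spanned by $(1,z_\gamma^\pm)$ with $z_\gamma^\pm=\pm i\,e^{\pm i\phi_{\pm\gamma}}$. Consequently,
\begin{equation}\label{eq:n}
n_\gamma=\frac{(z_\gamma^+-z_0^-)(z_0^+-z_\gamma^-)}{(z_0^+-z_0^-)(z_\gamma^+-z_\gamma^-)}
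=\frac{\cos\frac{\phi_\gamma+\phi_0}2\;\cos\frac{\phi_{-\gamma}+\phi_0}2}{\cos\phi_0\;\cos\frac{\phi_\gamma+\phi_{-\gamma}}2}\,,
\end{equation}
which is real.

From now on let $\zeta=\frac12$. For every coupling $\gamma\in(-1,1)$ we have
\begin{equation}\label{eq:barrier}
0\leq\chi(\theta)<\arccos\gamma\qquad\text{for}\ 0<\theta\leq\pi/2\,.
\end{equation}
Indeed, if $\theta<\pi/2$, the right side of \eqref{eq:chi} is positive at $\chi=0$, and this gives the lower bound. The right side is negative for $\arccos\gamma\leq\chi<\pi$. If $\chi$ took a value in this interval, then following it backwards would give $\chi(0+)>\arccos\gamma$. This proves the upper bound.

For coupling $0$, the function $\omega:=\chi+\theta-\pi/2$ satisfies $d\omega/d\theta=1-2\sin\omega/\sin\theta$ and $\omega(0+)=0$. The same backward argument shows that $\omega\geq0$. Hence $\sin\omega\leq\omega$, which gives
$$
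\frac{d}{d\theta}\Big(\omega\tan^2\frac\theta2\Big)\geq\tan^2\frac\theta2\,.
$$
Integrating and recalling \eqref{eq:barrier}, we obtain $0.42<2-\frac\pi2\leq\phi_0<\frac\pi2$.

Now let $0.9999\leq\gamma<1$ and $\psi_0:=\arccos\gamma<0.0142$. By \eqref{eq:barrier}, $0\leq\phi_\gamma<\psi_0$. For coupling $-\gamma$ put $\psi:=\pi-\chi$. Then $\psi(0+)=\psi_0$ and $\psi_0<\psi\leq\pi$, so
$$
\frac{d\psi}{d\theta}=2\cot\theta\,(\cos\psi-\gamma)+2\sin\psi\leq2\psi\,.
$$
Thus $\psi_1:=\pi-\phi_{-\gamma}$ satisfies $\psi_0<\psi_1\leq e^\pi\psi_0<0.33$. Altogether,
$$
0\leq\phi_\gamma<\psi_1<\phi_0<\frac\pi2\,,
$$
and \eqref{eq:n} becomes
\[
n_\gamma\big(\tfrac12\big)=\frac{\cos\frac{\phi_\gamma+\phi_0}2\;\sin\frac{\psi_1-\phi_0}2}{\cos\phi_0\;\sin\frac{\psi_1-\phi_\gamma}2}<0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
Morozov and M\"uller \cite{MM17} proved the operator inequality $|p|\lesssim_\gamma|D_\gamma^{[0]}|$ for $0\leq\gamma<1$. The mass term is bounded, so it changes neither $\dom D_\gamma$ nor, by interpolation, $\dom|D_\gamma|^{1/2}$. Hence $\dom|D_\gamma|^{1/2}\subset H^{1/2}$ also for $m=1$.

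Let $0.9999\leq\gamma<1$ and suppose that $P_0H^{1/2}$ is contained in the form domain of $h_\gamma$. Then $U_\gamma^{-1}P_0$ maps $H^{1/2}$ into itself, and it is bounded there by the closed graph theorem. The operator $(P_\gamma-P_0)^2$ commutes with $P_0$, and $P_0P_\gamma P_0=(1-(P_\gamma-P_0)^2)P_0$. It follows that
$$
\mathcal N:=(P_0P_\gamma P_0)^{1/2}=P_0U_\gamma^{-1}P_0
$$
is bounded on $H^{1/2}$. By scaling,
$$
\big\||p|^{1/2}\mathcal N^{[m]}f\big\|\lesssim\big\|(|p|^2+m^2)^{1/4}f\big\|
$$
uniformly in $m>0$. By \eqref{eq:mass}, the operators $J_\gamma^{[m]}$ and $J_0^{[m]}$ converge weakly to their massless counterparts as $m\to0$. All of them are unitary, so the convergence is strong. Therefore $\mathcal N^{[m]}\to\mathcal N^{[0]}$ strongly, and
\begin{equation}\label{eq:Nbound}
\big\||p|^{1/2}\mathcal N^{[0]}f\big\|\lesssim\big\||p|^{1/2}f\big\|\qquad\text{for all}\ f\in H^{1/2}\,.
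\end{equation}

Let $m=0$. By Lemma \ref{symbol} and the massless version of part (1),
$$
0<1-\norm{P_\gamma-P_0}^2\leq n_\gamma(i\xi)\leq1\qquad\text{for all}\ \xi\in\R\,.
$$
Since $n_\gamma$ is real on both axes, it is even. We restrict $\mathcal N^{[0]}$ to the range of $P_0$ in the subspace of Lemma \ref{symbol}, where it is the function $\sqrt{n_\gamma(i\xi)}$ of the generator of dilations. In momentum space this range consists of radial functions times a fixed function of $p/|p|$. In the variable $\ln|p|$, the operator $\mathcal N^{[0]}$ thus becomes the Fourier multiplier on $L^2(\R)$ with symbol $\sqrt{n_\gamma(i\xi)}$, and $|p|^{1/2}$ becomes an exponential weight.

We apply \eqref{eq:Nbound} to a Gaussian in this variable. By the Paley--Wiener theorem and evenness, $\sqrt{n_\gamma}$ extends holomorphically to the strip $0<\re\zeta<\frac12$. However, $n_\gamma(0)>0>n_\gamma(\frac12)$ by Lemma \ref{negative}. So $n_\gamma$ has a zero or a pole of odd order in $(0,\frac12)$, which is a contradiction.
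\end{proof}

\section{A generalization}\label{sec:general}

In practice the method is also applied to screened potentials and to molecules. Let $m=1$ and let $V$ be a real function such that
\begin{equation}\label{eq:V}
V-\sum_{j=1}^M\frac{z_j}{|x-x_j|}\in L^\infty(\R^3)\,,
\end{equation}
with $M\geq0$, distinct points $x_j$ and $z_j\in[-1,1]$. By \eqref{eq:classical}, $|V|\lesssim_V|D_0|$, and hence
$$
\kappa(V):=\sup_{\eta\in\R}\big\||V|^{1/2}R_0(\eta)|V|^{1/2}\big\|<\infty\,.
$$
We define $P_\gamma$, $U_\gamma$ and $h_\gamma$ as before, now with $D_\gamma:=D_0-\gamma V$.

\begin{theorem}\label{general}
Let $V$ satisfy \eqref{eq:V}.
\begin{enumerate}
\item One has $\norm{P_\gamma-P_0}<1$ for real $|\gamma|<1/\kappa(V)$, and the operators $U_\gamma^{\pm1}$ extend holomorphically on $L^2$ to the disc $|\gamma|<1/\kappa(V)$.
\item Let $0<\gamma_1\leq\gamma_0$ with $\gamma_1\kappa(V)<1$. Then part (2) of Theorem \ref{main} and Corollary \ref{many} hold with $\gamma_1$ in place of $\gamma_0$, with constants that depend also on $V$ and $\gamma_1$.
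\end{enumerate}
\end{theorem}

\begin{proof}
In the definitions of $A$, $B$ and $K$ we replace each factor $|x|^{-1/2}$ to the left of $G$ by $|V|^{1/2}$, and each factor to the right of $G$ by $(\sgn V)|V|^{1/2}$. Then $A$ and $B$ are bounded, $\norm K\leq\kappa(V)$, and the relations \eqref{eq:relations} are unchanged. With the same substitution in \eqref{eq:resolvent}, we obtain \eqref{eq:resbounds}, \eqref{eq:sign}, \eqref{eq:inverse} and \eqref{eq:Q} for $|\gamma|<1/\kappa(V)$. This proves (1).

For (2) it suffices to show that $J_{\gamma,t}^{-1}$ is uniformly bounded on $H^{1/2}$ for $|\gamma|\leq\gamma_1$, since the remaining arguments apply verbatim. Put $z_0:=0$ and $x_0:=0$. Choose a partition of unity $\sum_{j=0}^M\vartheta_j=1$ such that, for $j\geq1$, the function $\vartheta_j\in C_c^\infty(\R^3)$ equals $1$ near $x_j$ and vanishes near the other nuclei. For $0\leq j\leq M$ consider the massless operator
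$$
D^j:=\alpha\cdot p-\gamma z_j|x-x_j|^{-1}\,.
$$
Let $R^j(\eta)$ and $J_{\gamma,t}^j$ be the operators associated with it. By \eqref{eq:V}, the operator $D^j\vartheta_j-\vartheta_jD_\gamma$ is bounded on $L^2$, and
$$
\vartheta_jR_\gamma(\eta)-R^j(\eta)\vartheta_j=R^j(\eta)\big(D^j\vartheta_j-\vartheta_jD_\gamma\big)R_\gamma(\eta)\,.
$$
We multiply by $|p|^{1/2}$ from the left. For $|\eta|\geq1$, the right side has norm $\lesssim|\eta|^{-3/2}$ by \eqref{eq:resbounds}. For $|\eta|\leq1$, the left side has norm $\lesssim|\eta|^{-1/2}$, because $R_\gamma(\eta):L^2\to H^{1/2}$ is uniformly bounded. By \eqref{eq:sign}, the operator $\vartheta_jJ_{\gamma,t}-J_{\gamma,t}^j\vartheta_j$ is therefore uniformly bounded from $L^2$ to $H^{1/2}$.

Let $f\in H^{1/2}$ and $g:=J_{\gamma,t}^{-1}f$. Then
$$
J_{\gamma,t}^j\,\vartheta_jg=\vartheta_jf-\big(\vartheta_jJ_{\gamma,t}-J_{\gamma,t}^j\vartheta_j\big)g
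$$
is bounded in $H^{1/2}$ by a multiple of $\|f\|_{H^{1/2}}$. Since $|\gamma z_j|\leq\gamma_0$, Propositions \ref{reverse} and \ref{hardy} give $\|\vartheta_jg\|_{H^{1/2}}\lesssim\|f\|_{H^{1/2}}$. It remains to sum over $j$.
\end{proof}

\begin{remark}
If $|V|\leq|x|^{-1}$, then $\kappa(V)\leq1$ by \eqref{eq:kato}, and we can take $\gamma_1=\gamma_0$. By Newton's theorem, this covers nuclei with a bounded radial charge density. It also covers screening by a bounded radial electron cloud whose charge does not exceed that of the nucleus.
\end{remark}

\begin{remark}
We can also take $\gamma_1=\gamma_0$ for a molecule, $V=\sum_{j=1}^Mz_j|x-x_j|^{-1}$, provided the smallest distance $L$ between the nuclei exceeds a constant depending only on $M$. The restriction is then on the largest nuclear charge and not on the total charge.

To see this, let $w_j:=\one_{\{|x-x_j|<L/4\}}|x-x_j|^{-1}$ for $j\geq1$, and $w_0:=4M/L$. Since $|V|\leq\sum_{j=0}^Mw_j$, we can write $|V|^{1/2}=\sum_jb_jw_j^{1/2}$ with functions $b_j$ satisfying $\sum_jb_j^2\leq1$. Hence $\kappa(V)$ is at most the supremum over $\eta$ of the norm of the operator matrix $(w_i^{1/2}R_0(\eta)w_j^{1/2})_{i,j=0}^M$.

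The diagonal entries with $j\geq1$ have norm at most $1$ by \eqref{eq:kato}. The entries with an index $0$ are $O((M/L)^{1/2})$ for $L\geq M$, by \eqref{eq:classical}. The kernel of $R_0(\eta)$ is $O(e^{-|x-x'|})$ for $|x-x'|\geq1$, uniformly in $\eta$, so the remaining entries have Hilbert--Schmidt norm $O(L^2e^{-L/2})$. Thus $\kappa(V)\leq1+o(1)$ as $L\to\infty$.
\end{remark}

\end{document}
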